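\documentclass[onecolumn,11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\begin{document}

\title{Anomaly-free $B-L$ model with $A_4$ symmetry for three-parameter\\ $3+1$ active--sterile neutrino mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a supersymmetric $B-L$ model with $A_4\times Z_3^4\times Z_4^3$ and CP symmetry in which the $4\times4$ light neutrino mass matrix depends on three real parameters. The most economical earlier models of this type use four or five, and they predict $\sin^2\theta_{12}\geq0.341$, more than $5\sigma$ above the JUNO measurement. The gauge anomalies cancel, and the flavon directions are fixed up to an $A_4$ transformation for generic couplings. The model predicts normal hierarchy with $m_1=0$, $|U_{\mu4}|^2\sim10^{-6}$, $|U_{e4}|^2\simeq|U_{\tau4}|^2\simeq 27\,\mathrm{meV}/m_4$, and the sum rule $\cos^2\theta_{12}\cos^2\theta_{13}\simeq\frac23\left(1+\frac56|U_{e4}|^2\right)$. With the two measured mass splittings as input and $m_4=2$--$4$ eV, we obtain $\sin^2\theta_{12}=0.310$--$0.314$, $\sin^2\theta_{13}=0.0218$--$0.0228$, $\sin^2\theta_{23}\simeq0.49$ or $0.52$, nearly maximal CP violation and $\langle m_{ee}\rangle=25.6$ meV. The solar angle lies $1.0\sigma$--$1.7\sigma$ from the JUNO value, compared with $2.3\sigma$ for three-neutrino $\mathrm{TM}_1$ mixing.
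\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Recent data have changed what a model of $3+1$ neutrino mixing must reproduce. JUNO has measured the solar angle to about $2\%$ \cite{JUNO}, and a recent global fit favors normal hierarchy at $3.8\sigma$ \cite{Global26}. No short-baseline $\nu_\mu$ disappearance was found by MINOS+ \cite{MINOS}, and no $\nu_\mu\to\nu_e$ appearance by MicroBooNE \cite{MicroBooNE}. Reactor experiments \cite{DANSS,PROSPECT} and KATRIN \cite{KATRINs} restrict $|U_{e4}|^2$ to the percent level or below for an eV-scale sterile neutrino. The three-neutrino parameters used in this work are listed in Table~\ref{data}. We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and order the rotations as $U=R_{34}R_{24}R_{14}R_{23}R_{13}R_{12}$.

\begin{table}[ht]
\caption{Neutrino parameters for normal hierarchy.}\label{data}
\begin{tabular}{|c|c|c|}\hline
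Parameter & Best fit $\pm1\sigma$ & Source\\ \hline
$\Delta m^2_{21}\ (10^{-5}\,\mathrm{eV}^2)$ & $7.388\pm0.078$ & JUNO \cite{JUNO}\\
$\Delta m^2_{31}\ (10^{-3}\,\mathrm{eV}^2)$ & $2.509^{+0.027}_{-0.025}$ & JUNO \cite{JUNO}\\
$s^2_{12}$ & $0.3036\pm0.0064$ & JUNO \cite{JUNO}\\
$s^2_{13}$ & $0.02248^{+0.00055}_{-0.00059}$ & NuFIT 6.1 \cite{NuFIT}\\
$s^2_{23}$ & $0.470^{+0.017}_{-0.014}$ & NuFIT 6.1 \cite{NuFIT}\\
$\delta_{CP}\ (^\circ)$ & $212^{+26}_{-36}$ & NuFIT 6.1 \cite{NuFIT}\\ \hline
\end{tabular}
\end{table}

A light sterile neutrino arises in the minimal extended seesaw (MES) \cite{Chun,Barry,Zhang}, which has often been combined with $A_4$ flavor symmetry \cite{Zhang,Das,Krishnan,Vien}. Two such models are closest to ours. Krishnan, Mukherjee and Goswami \cite{Krishnan} use $A_4\times C_4\times C_6\times C_2\times U(1)_s$ with CP, and describe the light neutrinos with four real parameters. Vien \cite{Vien} uses gauged $B-L$ with $A_4\times Z_3\times Z_4$ and has five. In Ref.~\cite{Vien} the anomaly due to the sterile neutrino is left uncancelled, and the potential is varied only along the assumed vacuum directions. Anomaly-free settings for a light sterile neutrino are known, with a dark $U(1)$ \cite{Heeck} or with exotic $B-L$ charges and $A_4$ \cite{Mishra}.

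Both Refs.~\cite{Krishnan,Vien} now conflict with JUNO. In each of them, $\nu_2$ decouples from the rest of the $4\times4$ mass matrix and is trimaximally mixed ($\mathrm{TM}_2$). Hence $|U_{e2}|^2=1/3$ to all orders in the sterile mixing, and
\begin{equation}
s^2_{12}=\frac{1}{3c^2_{13}c^2_{14}}\geq0.341. \label{TM2}
\end{equation}
This is at least $5.8\sigma$ above the measured value, and the sterile neutrino increases the discrepancy.

The alternative $\mathrm{TM}_1$ pattern has $|U_{e1}|^2=2/3$. It is realized with two parameters in King's Littlest Seesaw \cite{King13,King16}, and gives $s^2_{12}=0.318$, which is $2.3\sigma$ too high. Dev, Raj, Gautam and Singh \cite{Dev} studied $4\times4$ mixing matrices with one fixed column. They gave the relation in Eq.~(\ref{TM2}) and noted that $\theta_{12}$ decreases with $\theta_{14}$ if the first column is fixed instead. Their parametrization leaves six mixing parameters and all masses free.

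In this work we take the two flavor vectors and the phase of the Littlest Seesaw from Refs.~\cite{King13,King16}. The new ingredient is that one $A_4$ triplet of right-handed neutrinos generates both the atmospheric and the sterile mass. This fixes the flavor direction of the sterile mixing, with $U_{\mu4}\simeq0$, and ties $m_4|U_{e4}|^2$ to the atmospheric scale. The whole sterile sector then costs one parameter, and its effect on $\theta_{12}$ has the sign preferred by JUNO. We know of no earlier $3+1$ flavor model that accommodates the data of Table~\ref{data} with three continuous parameters. The price is supersymmetry and a larger flavon sector than that of Ref.~\cite{Vien}.

Section~\ref{model} defines the model and section~\ref{vacuum} derives its vacuum. The masses and mixings are obtained in section~\ref{mixing} and compared with data in section~\ref{numerics}. Section~\ref{conclusion} concludes. The appendices contain the $A_4$ products and the subleading corrections.

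\section{The model}\label{model}

We extend the supersymmetric Standard Model by gauged $U(1)_{B-L}$ and by the global symmetry $A_4\times G$, where $G=Z_3^4\times Z_4^3$. The $A_4$ singlets are denoted by $\mathbf 1_k$, $k=0,1,2$, and $(\cdots)_k$ is a contraction to $\mathbf 1_k$ (Appendix~\ref{A4}). Each of $\phi_s,\phi_u,\phi_x,\zeta$ has unit charge under its own $Z_3$, and each of $\phi_l,\phi_t,\phi_n$ under its own $Z_4$. We call these unit charges $q_s,\dots,q_n$. The field content is given in Table~\ref{fields}, where $S$ is the sterile neutrino.

As in Ref.~\cite{AF}, there is a $U(1)_R$ under which matter fields have charge $1$, Higgs fields and flavons have charge $0$, and the driving fields of section~\ref{vacuum} have charge $2$. We also impose CP. The Clebsch--Gordan coefficients are real in our basis, so CP makes all couplings real.

\begin{table}[ht]
\caption{Left-handed superfields, with $a=l,t,n,s,u,x$. The fields from $N$ onward are Standard Model singlets. Quarks and $H_{u,d}$ have their usual gauge charges and are neutral under $A_4\times G$.}\label{fields}
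\begin{tabular}{|c|cccc|ccccc|ccccc|}\hline
 & $L$ & $e^c$ & $\mu^c$ & $\tau^c$ & $N$ & $N_4$ & $N_5$ & $X$ & $S$ & $\eta$ & $\bar\eta$ & $\zeta$ & $\xi$ & $\phi_a$\\ \hline
$B-L$ & $-1$ & $1$ & $1$ & $1$ & $1$ & $1$ & $1$ & $-1$ & $-1$ & $-2$ & $2$ & $0$ & $0$ & $0$\\
$A_4$ & $\mathbf3$ & $\mathbf1_0$ & $\mathbf1_2$ & $\mathbf1_1$ & $\mathbf3$ & $\mathbf1_0$ & $\mathbf1_1$ & $\mathbf1_0$ & $\mathbf1_0$ & $\mathbf1_1$ & $\mathbf1_2$ & $\mathbf1_0$ & $\mathbf1_2$ & $\mathbf3$\\
$G$ & $-q_\zeta$ & $q_\zeta{-}3q_l$ & $q_\zeta{-}2q_l$ & $q_\zeta{-}q_l$ & $0$ & $q_\zeta{-}q_x$ & $0$ & $-q_u$ & $-q_s$ & $0$ & $0$ & $q_\zeta$ & $2q_x{+}q_\zeta$ & $q_a$\\ \hline
\end{tabular}
\end{table}

The three families of quarks and leptons contribute $-3$ to both $\sum(B-L)$ and $\sum(B-L)^3$. The singlets comprise five fermions of charge $1$, two of charge $-1$ and the pair $\eta,\bar\eta$. Therefore
\begin{equation}
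\sum(B-L)=-3+5-2-2+2=0,\qquad \sum(B-L)^3=-3+5-2-8+8=0 .
\end{equation}
The mixed anomalies with the Standard Model group receive no singlet contribution and vanish as usual. Thus all gauge anomalies cancel.

The leading lepton superpotential is $W_l+W_\nu$, with cut-off scale $\La$:
\begin{align}
W_l={}&\frac{y_e}{\La^3}\,e^c(L\phi_l^3)_0H_d+\frac{y_\mu}{\La^2}\,\mu^c(L\phi_l^2)_1H_d+\frac{y_\tau}{\La}\,\tau^c(L\phi_l)_2H_d, \label{Wl}\\
W_\nu={}&\frac{y}{\La}(LN)_0H_u\zeta+\frac{h_N}{2}\eta\,(NN)_2+g_XX(N\phi_u)_0+g_SS(N\phi_s)_0\nonumber\\
&+\frac{y_x}{\La}(L\phi_x)_0H_uN_4+\frac{h_4}{2\La}\eta\,\xi N_4^2+\frac{h_5}{2}\eta N_5^2 . \label{Wnu}
\end{align}
We assume that the phase rotations of $N$ and of $S$ are approximate symmetries, broken by small real spurions $\lambda_N$ and $\lambda_S$. In every superpotential term, $N$ and $S$ then stand for $\lambda_NN$ and $\lambda_SS$. The smallness of the spurions is technically natural, but it is an input. The spurion $\lambda_S$ plays the role of the factor $v_{\eta_s}/\La\sim10^{-10}$ in Ref.~\cite{Vien}, while $\lambda_N$ drops out of the light neutrino mass matrix.

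The vacuum expectation values (VEVs), to be derived in section~\ref{vacuum}, are
\begin{gather}
\langle\phi_l\rangle=v_l(1,0,0),\quad \langle\phi_t\rangle=v_t(0,1,-1),\quad \langle\phi_s\rangle=v_s(0,1,1),\quad \langle\phi_u\rangle=v_u(-1,1,1),\nonumber\\
\langle\phi_n\rangle=v_n(2,-1,-1),\qquad
\langle\phi_x\rangle=\begin{cases}v_x(1,-1,3)&\text{for case A},\\ v_x(1,3,-1)&\text{for case B}.\end{cases} \label{vev}
\end{gather}
The two cases differ in the $A_4$ representation of one driving field. The singlet VEVs are $v_\eta,v_{\bar\eta},v_\zeta,v_\xi$, and $\langle H_u\rangle=v_H$.

We take the VEVs of $\phi_{l,t,n}$ to be of order $\sqrt\ep\,\La$, and those of the other Standard Model singlets to be of order $\ep\La$. Representative values are
\begin{equation}
\ep\sim10^{-3},\qquad \La\sim10^{12}\,\mathrm{GeV},\qquad y_x\sim\sqrt\ep,\qquad \lambda_N\sim10^{-4},\qquad \lambda_S\sim10^{-9}, \label{scales}
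\end{equation}
with the other couplings of order one. Appendix~\ref{corrections} shows that all operators omitted from Eqs.~(\ref{Wl}) and (\ref{Wnu}) give relative corrections of order $\ep$ or smaller.

\section{Scalar potential minimum condition}\label{vacuum}

We use the driving-field method \cite{AF}, with orthogonality conditions for the directions \cite{AKLS2} and real invariants for the phases \cite{AKLS1}. Consider the twelve contractions
\begin{equation}
\begin{array}{lll}
\phi_l:&\quad F_1=(\phi_l\phi_l)_1,&\quad F_2=(\phi_l\phi_l)_2,\\
\phi_t:&\quad F_3=(\phi_t\phi_l)_0,&\quad F_4=(\phi_t\phi_t\phi_t)_0/\La,\\
\phi_s:&\quad F_5=(\phi_s\phi_l)_0,&\quad F_6=(\phi_s\phi_t)_0,\\
\phi_u:&\quad F_7=(\phi_u\phi_s)_1,&\quad F_8=(\phi_u\phi_s)_2,\\
\phi_n:&\quad F_9=(\phi_n\phi_t)_0,&\quad F_{10}=(\phi_n\phi_t\phi_t)_0/\La,\\
\phi_x:&\quad F_{11}=(\phi_x\phi_n)_0,&\quad F_{12}=(\phi_x\phi_s)_2\ \text{(A)}\ \text{ or }\ (\phi_x\phi_s)_1\ \text{(B)}.
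\end{array} \label{Fs}
\end{equation}
For each $F_i$ we introduce a driving field $O_i$ with the conjugate $A_4\times G$ charges. No two $F_i$ have the same charges, and each is the only operator of lowest degree with its charges. We add nine driving fields $P_j$ that are neutral under $A_4\times G$. All driving fields are gauge singlets. The leading superpotential is
\begin{equation}
W_d=\sum_{i=1}^{12}g_iO_iF_i+\sum_{j=1}^{9}P_j\,(I_j-\mu_j^2),
\end{equation}
where the $\mu_j^2$ are real. Each $I_j$ is a generic real combination of the $A_4$ invariants
\begin{equation}
\eta\bar\eta,\qquad \phi_s^3/\La,\quad\phi_u^3/\La,\quad\phi_x^3/\La,\quad\zeta^3/\La,\quad\xi^3/\La,\qquad \phi_l^4/\La^2,\quad\phi_t^4/\La^2,\quad\phi_n^4/\La^2. \label{invs}
\end{equation}

We work in the supersymmetric limit, with the matter scalars and Higgs doublets at the origin. For $O_i=P_j=0$ the potential is
\begin{equation}
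V=\sum_i g_i^2|F_i|^2+\sum_j|I_j-\mu_j^2|^2+2g_{B-L}^2\left(|\eta|^2-|\bar\eta|^2\right)^2 .
\end{equation}
Any zero of $V$ is a global minimum. We now find all zeros at which the six triplets are nonvanishing. Below, $(a_0,a_1,a_2)$ denotes the components of the triplet being aligned.

For $\phi_l$ the conditions are $2a_0a_1+a_2^2=2a_0a_2+a_1^2=0$. They force $a_0\neq0$, and the solutions are the directions $(1,0,0)$ and $(-1,2\om^k,2\om^{2k})$, where $\om=e^{2\pi i/3}$. These four directions form one $A_4$ orbit, so we may choose the first. It is preserved by the generator $T=\mathrm{diag}(1,\om,\om^2)$. For $\phi_t$ the conditions then become $a_0=0$ and $a_1^3+a_2^3=0$. The three solutions $(0,1,-\om^k)$ are permuted by $T$, so we may choose $(0,1,-1)$. The remaining conditions are linear:
\begin{equation}
\begin{array}{lll}
\phi_s:&\quad a_0=0,&\quad a_2-a_1=0,\\
\phi_u:&\quad a_0+a_2=0,&\quad a_0+a_1=0,\\
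\phi_n:&\quad a_2-a_1=0,&\quad a_0+a_1+a_2=0,\\
\phi_x:&\quad 2a_0-a_1-a_2=0,&\quad a_0+a_1=0\ \text{(A)}\ \text{ or }\ a_0+a_2=0\ \text{(B)}.
\end{array}
\end{equation}
Their solution is Eq.~(\ref{vev}). The alignment is therefore unique up to $A_4$ and does not depend on the couplings.

The cubic invariant equals $2v_s^3$, $4v_u^3$ and $36v_x^3$ on these directions. The quartic invariants $(\phi\phi)_0^2$ equal $v_l^4$, $4v_t^4$ and $36v_n^4$, and the other quartic contractions are real multiples of these. The equations $I_j=\mu_j^2$ thus form a generic real $9\times9$ linear system, and its solution has
\begin{equation}
v_\eta v_{\bar\eta},\ v_s^3,\ v_u^3,\ v_x^3,\ v_\zeta^3,\ v_\xi^3,\ v_l^4,\ v_t^4,\ v_n^4\quad\text{real and nonzero}. \label{real}
\end{equation}
The $D$ term sets $|v_\eta|=|v_{\bar\eta}|$.

To check stability, use as the $21$ gauge-invariant complex coordinates two direction ratios for each triplet and the nine quantities in Eq.~(\ref{real}). In the order of Eq.~(\ref{Fs}), the Jacobian of $(F_i,I_j)$ at the solution is block triangular. Its six $2\times2$ blocks are invertible because each direction above is a simple solution of its two equations. The last block is the $9\times9$ system. Hence all these modes, and the driving fields paired with them, are massive. By the implicit function theorem, small corrections to $W_d$ displace the vacuum only slightly.

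\section{$3+1$ active--sterile neutrino mixing}\label{mixing}

Since $\langle\phi_l\rangle$ preserves $T$, Eq.~(\ref{Wl}) gives a diagonal mass matrix for $L=(L_e,L_\mu,L_\tau)$, with
\begin{equation}
m_e:m_\mu:m_\tau=|y_e|\,|v_l/\La|^2:|y_\mu|\,|v_l/\La|:|y_\tau| .
\end{equation}
Here $y_e$ includes the sum over contractions. For $|v_l|/\La=0.03$ the observed masses require $|y_e|:|y_\mu|:|y_\tau|\simeq0.3:2:1$. Both charged-lepton mass ratios thus come from powers of one VEV, as in Ref.~\cite{AM}.

In the neutrino sector we label the triplet as $N=(N_e,N_\tau,N_\mu)$, so that
\begin{equation}
(LN)_0=\sum_\alpha L_\alpha N_\alpha,\qquad (NN)_2=2N_eN_\mu+N_\tau^2 .
\end{equation}
The change of variables
\begin{equation}
N_e=N_p+N_w,\qquad N_\mu=N_t-N_w,\qquad N_\tau=-N_t+N_p+N_w
\end{equation}
gives
\begin{equation}
(NN)_2=N_t^2+N_p^2-N_w^2,\qquad (N\phi_u)_0=-v_uN_w,\qquad (N\phi_s)_0=v_sN_p .
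\end{equation}
This transformation is not unitary, which does not matter for fields that are integrated out at tree level. Apart from the decoupled $N_5$, the mass terms are
\begin{align}
W={}&m_D\left[(\nu_\mu-\nu_\tau)N_t+(\nu_e+\nu_\tau)N_p+(\nu_e-\nu_\mu+\nu_\tau)N_w\right]+\tfrac12M_R\left(N_t^2+N_p^2-N_w^2\right)\nonumber\\
&-M_XXN_w+M_SSN_p+m_x\,(x\cdot\nu)N_4+\tfrac12M_4N_4^2, \label{Wmass}
\end{align}
where $x$ is given in Eq.~(\ref{vectors}) and
\begin{gather}
m_D=\lambda_N\,y\,v_Hv_\zeta/\La,\qquad M_R=\lambda_N^2h_Nv_\eta,\qquad M_X=\lambda_Ng_Xv_u,\nonumber\\
M_S=\lambda_N\lambda_Sg_Sv_s,\qquad m_x=y_xv_Hv_x/\La,\qquad M_4=h_4v_\eta v_\xi/\La .
\end{gather}
Equation~(\ref{scales}) corresponds to $m_D\sim20$ keV, $M_S\sim10^2$ keV, $M_R\sim10$ GeV, $M_X\sim10^5$ GeV and $M_4\sim10^6$ GeV. The seesaw expansion parameter $(M_S/M_R)^2$ is at most of order $10^{-9}$.

The equation of motion of $X$ sets $N_w=0$. A singlet pair of this form is known to give no tree-level light mass \cite{DP}. What remains is the MES for $N_t,N_p,N_4$ and $S$, in which $A_4$ forces $N_t$ and $N_p$ to share the same $m_D$ and $M_R$. Integrating out the three heavy fields gives
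\begin{equation}
W_{\rm eff}=-\frac{m_D^2(\nu_\mu-\nu_\tau)^2+\left[m_D(\nu_e+\nu_\tau)+M_SS\right]^2}{2M_R}-\frac{m_x^2(x\cdot\nu)^2}{2M_4}.
\end{equation}
After removing an overall phase and rephasing $S$, the mass matrix in the basis $(\nu_e,\nu_\mu,\nu_\tau,S)$ is
\begin{equation}
M_\nu=m_a\left(tt^T+ff^T+b\,e^{i\alpha}xx^T\right), \label{Mnu}
\end{equation}
with
\begin{equation}
t=\begin{pmatrix}0\\1\\-1\\0\end{pmatrix},\qquad f=\begin{pmatrix}1\\0\\1\\ \kappa\end{pmatrix},\qquad
x=\begin{pmatrix}1\\3\\-1\\0\end{pmatrix}\text{ (A)}\quad\text{or}\quad\begin{pmatrix}1\\-1\\3\\0\end{pmatrix}\text{ (B)}, \label{vectors}
\end{equation}
and
\begin{equation}
m_a=\left|\frac{m_D^2}{M_R}\right|,\qquad \kappa=\left|\frac{M_S}{m_D}\right|,\qquad b\,e^{i\alpha}=\frac{y_x^2h_N}{y^2h_4}\,\frac{\La\,v_x^2}{v_\xi v_\zeta^2},\quad b>0 .
\end{equation}

By Eq.~(\ref{real}), $e^{3i\alpha}=\pm1$, with the sign set by the signs of the couplings. We take the positive sign. The degenerate vacua related by $v_\xi\to\om v_\xi$ then have $\alpha=0,\pm2\pi/3$, and we select $|\alpha|=2\pi/3$ as in Ref.~\cite{King16}. The two signs of $\alpha$ give the same masses and angles but opposite $\sin\delta_{CP}$. Hence $M_\nu$ depends on three continuous parameters, $m_a$, $b$ and $\kappa$.

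The scalar products needed below are
\begin{equation}
t\cdot t=2,\quad x\cdot x=11,\quad f\cdot f=\kappa^2+2\equiv z,\quad t\cdot f=-1,\quad t\cdot x\equiv k_1,\quad x\cdot f\equiv k_2,
\end{equation}
with $(k_1,k_2)=(4,0)$ for case A and $(-4,4)$ for case B.

The vectors $t,x,f$ are linearly independent and are all orthogonal to $(2,-1,-1,-1/\kappa)^T$. There is therefore exactly one massless state. Its electron content is close to $2/3$, so it is $\nu_1$ and the hierarchy is normal. Without expanding in $1/z$, we have
\begin{equation}
m_1=0,\qquad c_{12}^2c_{13}^2c_{14}^2=|U_{e1}|^2=\frac{4(z-2)}{6z-11},\qquad |U_{\mu1}|^2=|U_{\tau1}|^2=\frac{z-2}{6z-11}. \label{col1}
\end{equation}
The effective masses for double-beta and beta decay follow, also exactly, from the first column of $M_\nu$, which is $m_a(f+be^{i\alpha}x)$:
\begin{equation}
\langle m_{ee}\rangle=|(M_\nu)_{ee}|=m_a\sqrt{1-b+b^2},\qquad m_\beta^2=(M_\nu M_\nu^\dagger)_{ee}=m_a^2\left(z-bk_2+11b^2\right). \label{meff}
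\end{equation}

For the massive states we use $z\sim10^2\gg1$. Let $\hat f=f/\sqrt z$, and define the components of $t$ and $x$ orthogonal to it,
\begin{equation}
t_\perp=t+f/z,\qquad x_\perp=x-k_2f/z .
\end{equation}
With respect to the plane of $t_\perp,x_\perp$ and the direction $\hat f$,
\begin{equation}
\frac{M_\nu}{m_a}=\begin{pmatrix}M_\perp&C\\ C^T&z+O(1/z)\end{pmatrix},\qquad
M_\perp=t_\perp t_\perp^T+be^{i\alpha}x_\perp x_\perp^T,\qquad C=\frac{-t_\perp+be^{i\alpha}k_2x_\perp}{\sqrt z}.
\end{equation}
The block $C$ is removed by a rotation through an angle $|C|/z=O(z^{-3/2})$. This changes $M_\perp$ by $CC^T/z=O(z^{-2})$. Because the active components of $\hat f$ are $O(z^{-1/2})$, it also changes the active components of $\nu_2$ and $\nu_3$ by only $O(z^{-2})\sim10^{-4}$.

The fourth column of $U$ is $\hat f+C/z+O(z^{-5/2})$, up to phase conventions. Hence $m_4=m_az\,[1+O(z^{-2})]$ and, up to relative corrections of order $1/z$,
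\begin{equation}
|U_{e4}|^2=|U_{\tau4}|^2=\frac1z=\frac{m_a}{m_4},\qquad
|U_{\mu4}|^2=\frac{1}{z^3}\times\begin{cases}1&\text{for case A},\\ 1-4b+16b^2&\text{for case B}.\end{cases} \label{col4}
\end{equation}
Dividing $|U_{e1}|^2$ by $c_{14}^2=1-|U_{e4}|^2$ gives the sum rule
\begin{equation}
c_{12}^2c_{13}^2=\frac23\left(1+\frac56|U_{e4}|^2\right)+O(z^{-2})=\frac23\left(1+\frac{5m_a}{6m_4}\right)+O(z^{-2}). \label{sumrule}
\end{equation}
The sterile neutrino therefore lowers $\theta_{12}$ from its $\mathrm{TM}_1$ value by an amount fixed by $m_4$. This pattern differs from the fixed-column scheme of Ref.~\cite{Dev}. There $U_{s1}=0$, so orthogonality requires $2|U_{e4}|\leq|U_{\mu4}|+|U_{\tau4}|$, an inequality that Eq.~(\ref{col4}) violates.

It remains to diagonalize $M_\perp$. The Gram matrix of $t_\perp$ and $x_\perp$ has entries and determinant
\begin{equation}
\gamma_{tt}=2-\frac1z,\qquad \gamma_{tx}=k_1+\frac{k_2}{z},\qquad \gamma_{xx}=11-\frac{k_2^2}{z},\qquad d=6-\frac{11}{z}.
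\end{equation}
With $\hat m_i=m_i/m_a$ and $2\cos\alpha=-1$, the determinant of $M_\perp$ on the plane and the trace of $M_\perp M_\perp^\dagger$ give
\begin{equation}
\hat m_2\hat m_3=b\,d,\qquad \hat m_2^2+\hat m_3^2=\gamma_{tt}^2-b\gamma_{tx}^2+b^2\gamma_{xx}^2 .
\end{equation}
Let $r=m_2/m_3=(\Delta m^2_{21}/\Delta m^2_{31})^{1/2}$ and $Q=\gamma_{tx}^2+(r+1/r)\,d$. Solving for the model parameters, we find\footnote{The other root for $b$ gives $s_{13}^2\simeq0.1$ and is excluded.}
\begin{equation}
b=\frac{Q-\sqrt{Q^2-4\gamma_{tt}^2\gamma_{xx}^2}}{2\gamma_{xx}^2},\qquad m_a=\sqrt{\frac{m_2m_3}{b\,d}},\qquad \hat m_2^2=r\,b\,d,\qquad \hat m_3^2=\frac{b\,d}{r}. \label{bsol}
\end{equation}

The diagonal elements of $M_\perp M_\perp^\dagger$ in the flavor basis are
\begin{equation}
H_\ell\equiv\hat m_2^2|U_{\ell2}|^2+\hat m_3^2|U_{\ell3}|^2=\gamma_{tt}t_{\perp\ell}^2-b\gamma_{tx}t_{\perp\ell}x_{\perp\ell}+b^2\gamma_{xx}x_{\perp\ell}^2 .
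\end{equation}
Unitarity of row $\ell$ then yields
\begin{equation}
|U_{\ell3}|^2=\frac{H_\ell-\hat m_2^2\left(1-|U_{\ell1}|^2-|U_{\ell4}|^2\right)}{\hat m_3^2-\hat m_2^2}. \label{col3}
\end{equation}
Since $s_{14}s_{24}=O(z^{-2})$, the muon row of $U$ has its three-neutrino form to this accuracy. The remaining observables are
\begin{gather}
s_{13}^2=\frac{|U_{e3}|^2}{1-|U_{e4}|^2},\qquad s_{12}^2=1-\frac{|U_{e1}|^2}{1-|U_{e3}|^2-|U_{e4}|^2},\qquad s_{23}^2=\frac{|U_{\mu3}|^2}{c_{13}^2},\nonumber\\
\cos\delta_{CP}=\frac{|U_{\mu1}|^2-s_{12}^2c_{23}^2-c_{12}^2s_{23}^2s_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}}. \label{angles}
\end{gather}
All mixing angles are thus explicit functions of the three mass splittings. For $z\to\infty$ the active mixing reduces to that of the Littlest Seesaw.

\section{Numerical analysis}\label{numerics}

The numbers in this section follow by direct substitution in Eqs.~(\ref{col1})--(\ref{angles}). No mixing angle is fitted. The JUNO splittings give
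\begin{equation}
m_1=0,\qquad m_2=8.595\ \mathrm{meV},\qquad m_3=50.09\ \mathrm{meV},\qquad r=0.17160 .
\end{equation}
For example, case A with $z=100$ has $b=0.10136$, $\hat m_2^2=0.10244$, $\hat m_3^2=3.4790$, $H_e=0.10915$ and $H_\mu=1.7908$. Equation~(\ref{col3}) then gives $|U_{e3}|^2=0.02248$ and $|U_{\mu3}|^2=0.5051$.

Table~\ref{results} lists the predictions in the vacuum with $\sin\delta_{CP}<0$. The errors on the two splittings induce errors of about $0.0004$ in $s_{13}^2$, $0.001$ in $s_{23}^2$ and $0.2$ meV in $\langle m_{ee}\rangle$.

\begin{table}[ht]
\caption{Predictions of the model.}\label{results}
\begin{tabular}{|c|ccc|ccc|}\hline
 & \multicolumn{3}{c|}{Case A} & \multicolumn{3}{c|}{Case B}\\
$z$ & $75$ & $100$ & $150$ & $75$ & $100$ & $150$\\ \hline
$m_a$ (meV) & $26.9$ & $26.9$ & $26.8$ & $26.9$ & $26.9$ & $26.8$\\
$b$ & $0.1017$ & $0.1014$ & $0.1010$ & $0.1015$ & $0.1012$ & $0.1009$\\
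$m_4$ (eV) & $2.02$ & $2.69$ & $4.02$ & $2.02$ & $2.69$ & $4.02$\\ \hline
$s_{12}^2$ & $0.310$ & $0.312$ & $0.314$ & $0.311$ & $0.313$ & $0.314$\\
$s_{13}^2$ & $0.0228$ & $0.0227$ & $0.0226$ & $0.0218$ & $0.0219$ & $0.0221$\\
$s_{23}^2$ & $0.518$ & $0.517$ & $0.515$ & $0.490$ & $0.490$ & $0.489$\\
$\delta_{CP}\ (^\circ)$ & $277$ & $276$ & $275$ & $270$ & $270$ & $269$\\
$|U_{e4}|^2\simeq|U_{\tau4}|^2$ & $0.013$ & $0.010$ & $0.0067$ & $0.013$ & $0.010$ & $0.0067$\\
$\langle m_{ee}\rangle$ (meV) & $25.6$ & $25.6$ & $25.6$ & $25.6$ & $25.6$ & $25.6$\\
$m_\beta$ (eV) & $0.23$ & $0.27$ & $0.33$ & $0.23$ & $0.27$ & $0.33$\\ \hline
\end{tabular}
\end{table}

At the JUNO baseline the fast oscillation averages out, and $P_{ee}=c_{14}^4P_{ee}^{3\nu}+s_{14}^4$ with $s_{14}^4\sim10^{-4}$. We compare our $\theta_{12}$ directly with the JUNO value, assuming that the constant factor is absorbed when the flux is normalized to measured reactor rates. Numerically, Eq.~(\ref{sumrule}) reads
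\begin{equation}
s_{12}^2\simeq0.318-0.015\ \mathrm{eV}/m_4 . \label{s12num}
\end{equation}
Table~\ref{compare} compares this with earlier models.

\begin{table}[ht]
\caption{Comparison with earlier models. The first two rows use Eq.~(\ref{TM2}) with the published values $|U_{e4}|^2\geq0.015$ and $|U_{e4}|^2=0.029$. Deviations are in units of the JUNO error.}\label{compare}
\begin{tabular}{|l|c|c|c|c|}\hline
Model & Parameters & $s_{12}^2$ & Deviation & $|U_{\mu4}|^2$\\ \hline
Vien \cite{Vien} & $5$ & $\geq0.346$ & $\geq6.6$ & $0.004$--$0.018$\\
Krishnan \emph{et al.} \cite{Krishnan} & $4$ & $0.351$ & $7.4$ & $0.010$\\
Littlest Seesaw \cite{King16} (no sterile state) & $2$ & $0.318$ & $2.3$ & --\\
This work, $m_4=2$--$4$ eV & $3$ & $0.310$--$0.314$ & $1.0$--$1.7$ & $\lesssim3\times10^{-6}$\\ \hline
\end{tabular}
\end{table}

Every value of $s_{13}^2$ in Table~\ref{results} is within $1.2\sigma$ of Table~\ref{data}. The octant of $\theta_{23}$ is unsettled. Case B is within $1.2\sigma$ of the first-octant value of Ref.~\cite{NuFIT}, while case A lies in the second octant, which Ref.~\cite{Global26} prefers. As in the Littlest Seesaw, $\delta_{CP}$ is somewhat more than two standard deviations above the best fit in Table~\ref{data}.

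The limits from muon-neutrino beams \cite{MINOS,MicroBooNE} are satisfied by several orders of magnitude, since $|U_{\mu4}|^2\sim10^{-6}$ and $4|U_{e4}U_{\mu4}|^2\lesssim10^{-7}$. For the same reason, the model does not explain the LSND and MiniBooNE excesses. The value $\langle m_{ee}\rangle=25.6$ meV lies below the whole range of KamLAND-Zen upper limits, $28$--$122$ meV \cite{KZ}, and $m_\beta$ satisfies the KATRIN limit of $0.45$ eV \cite{KATRINm}.

The range of $m_4$ in Table~\ref{results} is motivated by the limits on $|U_{e4}|$. The JUNO central value would need $m_4\simeq1.1$ eV and $\sin^22\theta_{14}\simeq0.1$, which reactor data exclude \cite{DANSS,PROSPECT}. For $m_4=2$--$4$ eV the amplitude falls to $\sin^22\theta_{14}=0.053$--$0.026$, while the reactor sensitivity weakens. At low mass, KATRIN mainly constrains the product $m_4^2|U_{e4}|^2$. It excludes at $96.6\%$ C.L. a point where this product is $0.12\ \mathrm{eV}^2$ \cite{KATRINs}, and our three values are $0.054$, $0.072$ and $0.11\ \mathrm{eV}^2$. We therefore take $m_4\simeq2.7$ eV as the benchmark and expect both ends of the range to be close to present limits. These end points are estimates, since we have not performed a combined fit.

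JUNO aims at a precision of about $0.5\%$ on $s_{12}^2$ \cite{JUNOfuture}. This would separate the benchmark from three-neutrino $\mathrm{TM}_1$ mixing by more than $3\sigma$, and it would exclude the model if the present central value persists. Any sterile signal can be tested against $m_4|U_{e4}|^2\simeq27$ meV and Eq.~(\ref{s12num}).

\section{Conclusions}\label{conclusion}

We have constructed a $B-L$ model with $A_4$ symmetry in which three real parameters determine the light $3+1$ neutrino sector. Compared with the five-parameter model of Ref.~\cite{Vien}, it cancels the gauge anomalies, has a vacuum that is stable in all flavon directions, and reduces the deviation from the JUNO solar angle from more than $6\sigma$ to less than $2\sigma$. It also has one parameter fewer than the model of Ref.~\cite{Krishnan}.

The main predictions are $m_1=0$, $U_{\mu4}\simeq0$, $m_4|U_{e4}|^2\simeq m_4|U_{\tau4}|^2\simeq27$ meV, $\langle m_{ee}\rangle=25.6$ meV and the sum rule (\ref{sumrule}). For $m_4=2.7$ eV we find $(s_{12}^2,s_{13}^2,s_{23}^2,\delta_{CP})=(0.312,\,0.0227,\,0.517,\,276^\circ)$ in case A and $(0.313,\,0.0219,\,0.490,\,270^\circ)$ in case B.

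The model uses six flavon triplets instead of three, two small spurions, and a discrete choice among degenerate vacua. We have not tried to minimize the group $G$. As in Refs.~\cite{Krishnan,Vien}, the sterile neutrino would thermalize in standard cosmology and violate the bounds on the neutrino abundance and mass. A nonstandard thermal history is therefore required, and we have not constructed one.

\appendix
\section{$A_4$ products}\label{A4}

We use the basis of Ref.~\cite{AF}. On a triplet $(a_0,a_1,a_2)$ the generators are
\begin{equation}
T=\mathrm{diag}(1,\om,\om^2),\qquad \mathcal S=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},
\end{equation}
and on $\mathbf1_k$ they are $T=\om^k$ and $\mathcal S=1$. The singlet contractions are
\begin{equation}
(ab)_0=a_0b_0+a_1b_2+a_2b_1,\quad (ab)_1=a_0b_1+a_1b_0+a_2b_2,\quad (ab)_2=a_0b_2+a_2b_0+a_1b_1 .
\end{equation}
The symmetric square of a triplet contains a single triplet,
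\begin{equation}
(aa)_{\mathbf3}=(a_0^2-a_1a_2,\ a_2^2-a_0a_1,\ a_1^2-a_0a_2).
\end{equation}
The invariant $(baa)_0\equiv\big(b\,(aa)_{\mathbf3}\big)_0$ is therefore unique, and $(aaa)_0=a_0^3+a_1^3+a_2^3-3a_0a_1a_2$.

\section{Subleading operators and radiative corrections}\label{corrections}

A monomial $\phi_x^i\zeta^j\xi^k$ has charge $(i+2k)q_x+(j+k)q_\zeta$. Each of the other five factors of $G$ acts on a single flavon. The monomials neutral under $G$ and $B-L$ are thus generated by those in Eq.~(\ref{invs}), with any $A_4$ contraction, together with $\xi\phi_x\zeta^2$ and $\xi^2\phi_x^2\zeta$. Each is at most of order $\ep^2$ in units of $\La$. The relative corrections to $W_l$ and to the $F_i$ are therefore $O(\ep^2)$. The lowest invariant in the $P_j$ equations that need not be real in the vacuum is $\xi^2\phi_x^2\zeta$. It is smaller than the cubic invariants by $\ep^2$, so $\alpha$ also shifts by $O(\ep^2)$.

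For the neutral-fermion bilinears, the lowest monomials allowed by $G$ and $B-L$ are as follows, with $H_u$ understood to accompany each $L$:
\begin{equation}
\begin{array}{ll|ll}
NN,\ NN_5,\ N_5N_5:&\ \eta\quad&\quad NN_4,\ N_5N_4:&\ \eta\xi^2\\
LN,\ LN_5:&\ \zeta,\ \xi\phi_x\quad&\quad XN_4,\ SN_4:&\ \phi_u\xi^2,\ \phi_s\xi^2\\
XN,\ XN_5:&\ \phi_u&\quad LL:&\ \bar\eta\zeta^2\\
SN,\ SN_5:&\ \phi_s&\quad LX,\ LS:&\ \bar\eta\zeta\phi_u,\ \bar\eta\zeta\phi_s\\
LN_4:&\ \phi_x&\quad XX,\ XS,\ SS:&\ \bar\eta\phi_u^2,\ \bar\eta\phi_u\phi_s,\ \bar\eta\phi_s^2\\
N_4N_4:&\ \eta\xi&&
\end{array}
\end{equation}
The terms $NN_5\eta$, $LN_5\zeta$, $XN_5\phi_u$ and $SN_5\phi_s$ each contain a single triplet and are forbidden by $A_4$. Up to order $\ep^2$, the only operators beyond Eq.~(\ref{Wnu}) are then $LN\xi\phi_x$ and $LN_5\xi\phi_x$. The next $N_4N_4$ operators are of order $\ep^4$.

Now absorb the spurions into $N$ and $S$, and rescale $N_4\to N_4/\sqrt\ep$. With $y_x\sim\sqrt\ep$, every term of Eq.~(\ref{Wnu}) is of order $\ep$ in units of $\La$, and the heavy mass matrix is invertible at this order. Every omitted term is at most of order $\ep^2$, and the $LL$, $LS$ and $SS$ terms are of order $\ep^3$. The corrections to Eq.~(\ref{Mnu}) are consequently of relative order $\ep$, and those that fill the zeros of the MES matrix are of relative order $\ep^2$. Corrections to the kinetic terms, such as $L^\dagger L\phi^\dagger\phi/\La^2$, are also at most of order $\ep$.

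Loops matter because the active masses involve a cancellation. The term $ff^T$ contributes at order $m_a$ to the active block of $M_\nu$, and this contribution disappears only when $\nu_4$ is separated. The $Z$ and Higgs loops correct the active block alone. For a heavy state of mass $M$, the correction relative to its tree-level contribution has magnitude \cite{GL,DP}
\begin{equation}
\delta(M)=\frac{M^2}{16\pi^2v^2}\left[\frac{m_H^2\ln(M^2/m_H^2)}{M^2-m_H^2}+\frac{3m_Z^2\ln(M^2/m_Z^2)}{M^2-m_Z^2}\right],\qquad v=246\ \mathrm{GeV}.
\end{equation}
This is $2\times10^{-4}$ at $M=10$ GeV but $2\times10^{-2}$ at $M=1$ TeV, which is why we take $M_R\sim10$ GeV. The induced entries, of order $\delta\,m_a$, are then about $10^{-3}m_2$. The $N_4$ loop only rescales $b$, and the loop of the heavy pair containing $X$ is further suppressed by $m_Z^2/M_X^2$, up to a logarithm \cite{DP}. We treat the superpartners and the second Higgs doublet as decoupled and have not computed their threshold corrections.

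\begin{thebibliography}{99}
\bibitem{JUNO} JUNO Collaboration, \emph{Measurement of neutrino oscillation parameters at JUNO and indication of the neutrino mass ordering}, arXiv:2609.37895; values as quoted in Z.-z.~Xing, arXiv:2611.09478.
\bibitem{Global26} \emph{Global fit analysis of neutrino oscillations in the JUNO era}, arXiv:2612.18488.
\bibitem{MINOS} MINOS+ Collaboration, Phys. Rev. Lett. 122 (2019) 091803.
\bibitem{MicroBooNE} MicroBooNE Collaboration, \emph{Search for light sterile neutrinos with two neutrino beams at MicroBooNE}, Nature 648 (2025) 64.
\bibitem{DANSS} DANSS Collaboration, Phys. Lett. B 787 (2018) 56.
\bibitem{PROSPECT} PROSPECT Collaboration, \emph{Final search for short-baseline neutrino oscillations with the PROSPECT-I detector at HFIR}, arXiv:2406.10408.
\bibitem{KATRINs} KATRIN Collaboration, \emph{Sterile-neutrino search based on 259 days of KATRIN data}, Nature 648 (2025) 70.
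\bibitem{NuFIT} I.~Esteban \emph{et al.}, JHEP 12 (2024) 216, and NuFIT 6.1 (2025), \url{http://www.nu-fit.org}.
\bibitem{Chun} E.~J.~Chun, A.~S.~Joshipura and A.~Yu.~Smirnov, Phys. Lett. B 357 (1995) 608.
\bibitem{Barry} J.~Barry, W.~Rodejohann and H.~Zhang, \emph{Light sterile neutrinos: models and phenomenology}, JHEP 07 (2011) 091.
\bibitem{Zhang} H.~Zhang, \emph{Light sterile neutrino in the minimal extended seesaw}, Phys. Lett. B 714 (2012) 262.
\bibitem{Das} P.~Das, A.~Mukherjee and M.~K.~Das, Nucl. Phys. B 941 (2019) 755.
\bibitem{Krishnan} R.~Krishnan, A.~Mukherjee and S.~Goswami, \emph{Realization of the minimal extended seesaw mechanism and the $TM_2$ type neutrino mixing}, JHEP 09 (2020) 050.
\bibitem{Vien} V.~V.~Vien, \emph{$B-L$ model with $A_4\times Z_3\times Z_4$ symmetry for $3+1$ active--sterile neutrino mixing}, arXiv:2105.07394.
\bibitem{Heeck} J.~Heeck and H.~Zhang, \emph{Exotic charges, multicomponent dark matter and light sterile neutrinos}, arXiv:1211.0538.
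\bibitem{Mishra} S.~Mishra \emph{et al.}, \emph{Neutrino phenomenology and dark matter in an $A_4$ flavour extended $B-L$ model}, arXiv:1907.06429.
\bibitem{King13} S.~F.~King, \emph{Minimal predictive see-saw model with normal neutrino mass hierarchy}, JHEP 07 (2013) 137.
\bibitem{King16} S.~F.~King, \emph{Littlest Seesaw}, JHEP 02 (2016) 085; S.~F.~King and C.~Luhn, JHEP 09 (2016) 023.
\bibitem{Dev} S.~Dev, D.~Raj, R.~R.~Gautam and L.~Singh, \emph{New mixing schemes for (3+1) neutrinos}, Nucl. Phys. B 941 (2019) 401.
\bibitem{AF} G.~Altarelli and F.~Feruglio, Nucl. Phys. B 741 (2006) 215.
\bibitem{AKLS2} S.~Antusch, S.~F.~King, C.~Luhn and M.~Spinrath, Nucl. Phys. B 856 (2012) 328.
\bibitem{AKLS1} S.~Antusch, S.~F.~King, C.~Luhn and M.~Spinrath, Nucl. Phys. B 850 (2011) 477.
\bibitem{AM} Y.~Lin, Nucl. Phys. B 813 (2009) 91; G.~Altarelli and D.~Meloni, J. Phys. G 36 (2009) 085005.
\bibitem{DP} P.~S.~B.~Dev and A.~Pilaftsis, Phys. Rev. D 86 (2012) 113001.
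\bibitem{KZ} KamLAND-Zen Collaboration, \emph{Search for Majorana neutrinos with the complete KamLAND-Zen dataset}, arXiv:2406.11438.
\bibitem{KATRINm} KATRIN Collaboration, \emph{Direct neutrino-mass measurement based on 259 days of KATRIN data}, Science 388 (2025) 180.
\bibitem{JUNOfuture} JUNO Collaboration, \emph{Sub-percent precision measurement of neutrino oscillation parameters with JUNO}, Chin. Phys. C 46 (2022) 123001.
\bibitem{GL} W.~Grimus and L.~Lavoura, Phys. Lett. B 546 (2002) 86.
\end{thebibliography}
\end{document}
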